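\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title[Entropy Production and Relative Entropy Decay]{Entropy Production and Relative Entropy Decay for Arbitrary Normal States}
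\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the relative entropy of two normal states on a von Neumann algebra, if finite, is absolutely continuous along every weak$^\ast$ continuous semigroup of normal unital positive maps. Thus the de Bruijn identity holds for all pairs of normal states. We show that the modified logarithmic Sobolev inequality characterizes exponential entropy decay without complete positivity and without a faithful invariant state. We also show that it suffices to verify this inequality on an arbitrary weak$^\ast$ core of the generator.
\end{abstract}

\maketitle

\section*{Introduction}

When two states evolve under the same quantum Markov semigroup, their relative entropy can only decrease. The rate of this decrease is Spohn's entropy production \cite{Spo78}. Lower bounds for it are a standard way to estimate mixing and decoherence times \cite{BT06,KT13,Bar17}.

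For a semigroup $(e^{-t\L_\ast})$ on a matrix algebra with a unique, faithful invariant state $\sigma$, the entropy production of a faithful state $\rho$ is
\begin{equation*}
\tr(\L_\ast(\rho)(\log\rho-\log\sigma)).
\end{equation*}
The de Bruijn identity says that the time integral of this quantity is the loss of relative entropy. The modified logarithmic Sobolev inequality says that it dominates $\beta D(\rho\Vert\sigma)$. By Gr\"onwall's lemma, this inequality holds if and only if the relative entropy decays at rate $\beta$.

Wirth \cite[Theorem 2.7]{Wir25} proved this equivalence on general von Neumann algebras for completely positive semigroups with a faithful normal invariant state. To our knowledge, this is the most general result available. Apart from its assumptions on the semigroup, it has two limitations. First, the underlying de Bruijn identity \cite[Theorem 2.6]{Wir25} applies only to states in $\dom(\L_\ast)$ that lie between two positive multiples of an invariant state. The decay estimate extends to other states by approximation, but this leaves open whether their entropy loss is the integral of any rate. Second, the inequality has to be verified on states in $\dom(\L_\ast)$, while in infinite dimensions one often knows the generator only on a core of observables.

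In this article we remove these restrictions. Let $(P_t)$ be any weak$^\ast$ continuous semigroup of normal unital positive maps on any von Neumann algebra. We show that
\begin{equation*}
t\mapsto D(P_{t\ast}\psi\Vert P_{t\ast}\phi)
\end{equation*}
is absolutely continuous whenever $D(\psi\Vert\phi)<\infty$, and that its derivative depends continuously in $L^1(0,\infty)$ on the initial states and their relative entropy (Theorem~\ref{thm:deBruijn}). Neither state has to be invariant, faithful or in the domain of the generator. No stronger regularity in time holds, even on commutative algebras (Example~\ref{ex:sharp}). We then prove the equivalence of the modified logarithmic Sobolev inequality and entropy decay for all such semigroups (Theorem~\ref{thm:main}). The reference state is allowed to move with time, as it does in the study of decoherence \cite{Bar17}.

Our starting point is Frenkel's integral formula \cite{Fre23}, which was recently extended to all von Neumann algebras in \cite{CFLS26,KSLC26}. It writes the entropy loss as an integral of non-negative terms, a fact used for matrix algebras by Gao and Guo \cite{GG26}. This settles the case of states in $\dom(\L_\ast)$ and gives an explicit formula for their entropy production. The main step is the passage to arbitrary states. We regard the loss of the Holevo quantity of two states as a measure on the time axis, and we prove that this measure is continuous in total variation as a function of the states. The argument borrows the use of the Jordan decomposition from Alicki and Fannes \cite{AF04}. For a single channel on trace class operators, related semicontinuity results for the entropy loss were obtained by Shirokov and Holevo \cite{SH16,Shi23}.

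In the final section we turn to the Heisenberg picture. We show that it is enough to test the modified logarithmic Sobolev inequality on perturbations of one invariant state by elements of any weak$^\ast$ core of the generator (Theorem~\ref{thm:core}). The core need not be an algebra or be invariant under the semigroup.

\section{The de Bruijn identity on the domain of the generator}

In this section we fix notation and treat trajectories that are differentiable in norm.

Throughout, $M$ is an arbitrary von Neumann algebra, and $M_\ast^h$ and $M_\ast^+$ are the sets of hermitian and positive normal functionals on $M$. All states are normal. We write $s(\psi)$ for the support of $\psi\in M_\ast^+$ and $\omega=\omega_+-\omega_-$ for the Jordan decomposition of $\omega\in M_\ast^h$. Let
\begin{align*}
H(\omega)&=\norm{\omega_+}=\max\{\omega(x)\mid x\in M,\ 0\leq x\leq 1\},\\
N(\omega)&=\min\{H(\omega),H(-\omega)\}=H(\omega)-\max\{\omega(1),0\}=\tfrac12(\norm\omega-\abs{\omega(1)}).
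\end{align*}
The maximum in the first line is attained exactly on
\begin{equation*}
F(\omega)=\{x\in M\mid s(\omega_+)\leq x\leq 1-s(\omega_-)\}.
\end{equation*}
Both $H$ and $N$ are positively homogeneous and $1$-Lipschitz, and $H$ is monotone and subadditive. For $\psi,\phi\in M_\ast^+$ and $\gamma>0$ we have
\begin{equation}\label{eq:N_bound}
0\leq N(\psi-\gamma\phi)\leq\min\{\psi(1),\gamma\phi(1)\}.
\end{equation}
As in \cite{Wir25}, let $B_\alpha(\phi)=\{\psi\in M_\ast^+\mid\alpha^{-1}\phi\leq\psi\leq\alpha\phi\}$ and $B(\phi)=\bigcup_{\alpha\geq1}B_\alpha(\phi)$. If $\psi\in B_\alpha(\phi)$, then $N(\psi-\gamma\phi)=0$ for $\gamma\notin[\alpha^{-1},\alpha]$.

Let $D$ denote Araki's relative entropy. It is jointly convex and lower semicontinuous, and for states it satisfies Pinsker's inequality $\norm{\psi-\phi}^2\leq 2D(\psi\Vert\phi)$; see \cite{OP93}. We need two further results. The first is Frenkel's formula \cite{Fre23,CFLS26,KSLC26}: for non-zero $\psi,\phi\in M_\ast^+$,
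\begin{equation*}
D(\psi\Vert\phi)=\psi(1)-\phi(1)+\int_0^1H(\gamma\phi-\psi)\frac{d\gamma}\gamma+\int_1^\infty H(\psi-\gamma\phi)\frac{d\gamma}\gamma,
\end{equation*}
where both sides may be infinite. Subtracting the same formula for the numbers $\psi(1)$ and $\phi(1)$ gives
\begin{equation}\label{eq:Frenkel}
D(\psi\Vert\phi)=\psi(1)\log\frac{\psi(1)}{\phi(1)}+\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}\gamma.
\end{equation}
The second is the existence of the relative Hamiltonian (\cite{Ara73,Ara77}, see also \cite[Theorem B.1]{Hia18}). If $\psi\in B(\phi)$, there is a self-adjoint element of $s(\phi)Ms(\phi)$, which we denote by $\log\psi-\log\phi$, such that
\begin{equation}\label{eq:Araki}
D(\rho\Vert\phi)=D(\rho\Vert\psi)+\rho(\log\psi-\log\phi),\qquad\rho\in M_\ast^+.
\end{equation}

By a \emph{Markov semigroup} we mean a semigroup $(P_t)_{t\geq0}$ of normal unital positive maps on $M$ with $P_0=\mathrm{id}$ and weak$^\ast$ continuous orbits. We fix one for the rest of the article. The predual semigroup $P_{t\ast}=e^{-t\L_\ast}$ is strongly continuous, and we abbreviate
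\begin{equation*}
\omega_t=P_{t\ast}\omega,\qquad R_n=n(n+\L_\ast)^{-1}=\int_0^\infty ne^{-nt}P_{t\ast}\,dt.
\end{equation*}
Sequences of functionals will carry upper indices. A linear contraction on hermitian functionals that preserves the value at $1$ does not increase $N$, so by \eqref{eq:Frenkel} it does not increase $D$. This data processing inequality applies to $P_{t\ast}$ and $R_n$. Since $R_n\to\mathrm{id}$ strongly, lower semicontinuity then gives
\begin{equation}\label{eq:resolvent}
D(R_n\psi\Vert R_n\phi)\to D(\psi\Vert\phi).
\end{equation}

The following lemma is the usual rule for differentiating a maximum.

\begin{lemma}\label{lem:derivative}
If $\omega,\eta\in M_\ast^h$, then
\begin{equation*}
\lim_{t\searrow0}\frac{H(\omega+t\eta+o(t))-H(\omega)}t=\max_{x\in F(\omega)}\eta(x).
\end{equation*}
\end{lemma}
\begin{proof}
As $H$ is Lipschitz, we may drop the term $o(t)$. For $x\in F(\omega)$ and $x_t\in F(\omega+t\eta)$ we have
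\begin{equation*}
t\eta(x)\leq H(\omega+t\eta)-H(\omega)\leq t\eta(x_t).
\end{equation*}
Since $\omega(x_t)\to H(\omega)$, every weak$^\ast$ cluster point of $(x_t)$ as $t\searrow0$ lies in $F(\omega)$. The claim follows from weak$^\ast$ compactness of the unit ball.
\end{proof}

For hermitian $\omega\in\dom(\L_\ast)$, the lemma and the identity $\omega_t(1)=\omega(1)$ yield
\begin{equation}\label{eq:kappa}
\kappa(\omega):=\min_{x\in F(\omega)}(\L_\ast\omega)(x)=\lim_{t\searrow0}\frac{N(\omega)-N(\omega_t)}t\geq0.
\end{equation}

\begin{definition}[Entropy production]
Let $\psi$ and $\phi$ be states. Following \cite{Spo78}, we define their \emph{entropy production} as
\begin{equation*}
\I(\psi\Vert\phi)=\liminf_{t\searrow0}\frac{D(\psi\Vert\phi)-D(\psi_t\Vert\phi_t)}t
\end{equation*}
if $D(\psi\Vert\phi)<\infty$, and as $\I(\psi\Vert\phi)=\infty$ otherwise. If $\psi,\phi\in\dom(\L_\ast)$, we also set
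\begin{equation*}
\J(\psi\Vert\phi)=\int_0^\infty\kappa(\psi-\gamma\phi)\frac{d\gamma}\gamma\in[0,\infty].
\end{equation*}
\end{definition}

The quantity $\J$ is computed from the generator alone. Its integrand is non-negative, so no comparability of $\psi$ and $\phi$ is needed to define it.

\begin{proposition}[De Bruijn identity on the domain]\label{prop:domain}
Let $\psi,\phi\in\dom(\L_\ast)$ be states.
\begin{itemize}
\item[(a)] For all $t\geq0$,
\begin{equation*}
D(\psi\Vert\phi)=D(\psi_t\Vert\phi_t)+\int_0^t\J(\psi_s\Vert\phi_s)\,ds.
\end{equation*}
\item[(b)] One has $\J(\psi\Vert\phi)\leq\I(\psi\Vert\phi)$, with equality if $\psi\in B(\phi)$.
\item[(c)] If $\phi$ is invariant and $s(\psi)\leq s(\phi)$, then
\begin{equation*}
\J(\psi\Vert\phi)=\int_0^\infty(\L_\ast\psi)(p_\gamma)\frac{d\gamma}\gamma,\qquad p_\gamma=s((\psi-\gamma\phi)_+).
\end{equation*}
\item[(d)] If $\phi$ is invariant and $\psi\in B(\phi)$, then
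\begin{equation*}
\I(\psi\Vert\phi)=\J(\psi\Vert\phi)=(\L_\ast\psi)(\log\psi-\log\phi).
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
(a) The function $s\mapsto N(\psi_s-\gamma\phi_s)$ is Lipschitz with constant $\norm{\L_\ast\psi}+\gamma\norm{\L_\ast\phi}$. By \eqref{eq:kappa},
\begin{equation*}
N(\psi-\gamma\phi)=N(\psi_t-\gamma\phi_t)+\int_0^t\kappa(\psi_s-\gamma\phi_s)\,ds.
\end{equation*}
The integrand is non-negative, and it is Borel in $(s,\gamma)$ as a pointwise limit of continuous functions. Integrate against $d\gamma/\gamma$ and use \eqref{eq:Frenkel} and Tonelli's theorem.

(b) The inequality follows from \eqref{eq:Frenkel}, \eqref{eq:kappa} and Fatou's lemma. If $\psi\in B_\alpha(\phi)$, then $\psi_t\in B_\alpha(\phi_t)$ for all $t$, so only $\gamma\in[\alpha^{-1},\alpha]$ contribute. The Lipschitz bound from (a) then allows us to use dominated convergence.

(c) Let $e=s(\phi)$. From $\phi(P_t(1-e))=0$ we get $eP_t(1-e)e=0$, hence $s(\psi_t)\leq e$ for all $t$. Therefore
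\begin{equation}\label{eq:support}
(\L_\ast\psi)(x)=(\L_\ast\psi)(exe),\qquad x\in M.
\end{equation}
The convex function $\gamma\mapsto H(\psi-\gamma\phi)$ is differentiable outside a countable set. At a point of differentiability, Lemma~\ref{lem:derivative} with $\eta=\pm\phi$ shows that $\phi$ is constant on $F(\psi-\gamma\phi)$. For $x$ in this set, $x-p_\gamma\geq0$ and $\phi(x-p_\gamma)=0$, so $e(x-p_\gamma)e=0$. By \eqref{eq:support} we obtain $\kappa(\psi-\gamma\phi)=(\L_\ast\psi)(p_\gamma)$.

(d) Let $\psi\in B_\alpha(\phi)$. By \eqref{eq:Araki},
\begin{equation*}
D(\psi\Vert\phi)-D(\psi_t\Vert\phi)=(\psi-\psi_t)(\log\psi-\log\phi)-D(\psi_t\Vert\psi),
\end{equation*}
so it remains to show that $D(\psi_t\Vert\psi)=o(t)$. We have $\psi_t\in B_{\alpha^2}(\psi)$ and $N(\psi_t-\gamma\psi)\leq\norm{\psi_t-\psi}\leq t\norm{\L_\ast\psi}$. For $\gamma>1$, the functional $\L_\ast\psi$ vanishes on $F((1-\gamma)\psi)=\{x\mid0\leq x\leq1-e\}$ by \eqref{eq:support}. Hence $H(\psi_t-\gamma\psi)=o(t)$ by Lemma~\ref{lem:derivative}. In the same way, $H(\gamma\psi-\psi_t)=o(t)$ for $\gamma<1$. Now apply dominated convergence in \eqref{eq:Frenkel}.
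\end{proof}

\begin{remark}
For completely positive semigroups and faithful $\phi$, the formula for $\I$ in (d) is due to Wirth \cite[Theorem 2.6]{Wir25}. For matrices, the agreement of (c) and (d) reflects the layer cake representations studied in \cite{LHC25}.
\end{remark}

\section{Absolute continuity and main result}

In this section we first extend the de Bruijn identity to arbitrary states and then characterize exponential decay. A pointwise limit of absolutely continuous monotone functions can be singular, so \eqref{eq:resolvent} is not enough for the first task. We need convergence of the derivatives, and we obtain it from a bounded relative of $D$.

For $\psi,\phi\in M_\ast^+$ and $a,b\geq0$ let
\begin{align*}
\chi(\psi,\phi)&=\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}{\gamma(1+\gamma)},\\
\theta(a,b)&=\int_0^\infty\min\{a,\gamma b\}\frac{d\gamma}{\gamma(1+\gamma)}=(a+b)\log(a+b)-a\log a-b\log b.
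\end{align*}
The function $\theta$ is continuous and increasing in both variables, and $\theta(a,0)=0$. By \eqref{eq:N_bound} and dominated convergence, $\chi$ is norm continuous and
\begin{equation}\label{eq:chi_bound}
0\leq\chi(\psi,\phi)\leq\theta(\psi(1),\phi(1)).
\end{equation}
The proof of the next lemma identifies $\chi$ as the Holevo quantity. The lemma itself is a form of Donald's identity \cite{Don87}.

\begin{lemma}\label{lem:grouping}
For all $\psi,\phi,\eta\in M_\ast^+$ one has $\chi(\psi,\phi)=\chi(\phi,\psi)$ and
\begin{equation*}
\chi(\psi,\eta)+\chi(\psi+\eta,\phi)=\chi(\psi,\phi)+\chi(\psi+\phi,\eta).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\sigma=\psi+\phi+\eta$, which we may assume to be non-zero. By continuity we may add a small multiple of $\sigma$ to each functional, and so assume $\psi,\phi,\eta\in B(\sigma)$. The substitutions $\gamma=u/(1-u)$ and $\gamma=(1-u)/u$ give
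\begin{align*}
\int_0^1N(\psi-u(\psi+\phi))\frac{du}u&=\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}{\gamma(1+\gamma)^2},\\
\int_0^1N(\phi-u(\psi+\phi))\frac{du}u&=\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}{(1+\gamma)^2}.
\end{align*}
Adding these and using \eqref{eq:Frenkel}, we find
\begin{equation*}
\chi(\psi,\phi)=D(\psi\Vert\psi+\phi)+D(\phi\Vert\psi+\phi)+\theta(\psi(1),\phi(1)),
\end{equation*}
which is symmetric. Next, apply \eqref{eq:Araki} to the pair $(\psi+\eta,\sigma)$ with $\rho=\psi$, $\rho=\eta$ and $\rho=\psi+\eta$. This gives
\begin{equation*}
D(\psi\Vert\sigma)+D(\eta\Vert\sigma)=D(\psi\Vert\psi+\eta)+D(\eta\Vert\psi+\eta)+D(\psi+\eta\Vert\sigma).
\end{equation*}
With $a=\psi(1)$, $b=\phi(1)$ and $c=\eta(1)$, it follows that
\begin{multline*}
\chi(\psi,\eta)+\chi(\psi+\eta,\phi)\\
=D(\psi\Vert\sigma)+D(\phi\Vert\sigma)+D(\eta\Vert\sigma)+\theta(a,c)+\theta(a+c,b).
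\end{multline*}
The right side is unchanged when $\phi$ and $\eta$ are exchanged.
\end{proof}

For $\omega\in M_\ast^h$, the function $t\mapsto N(\omega_t)$ is continuous and non-increasing. Hence there is a finite Borel measure $m_\omega$ on $[0,\infty)$ with $m_\omega([s,t])=N(\omega_s)-N(\omega_t)$. By the monotone class theorem, $\gamma\mapsto m_{\psi-\gamma\phi}(Z)$ is measurable for every Borel set $Z$. For $\psi,\phi\in M_\ast^+$ we can thus define positive measures
\begin{equation*}
\mu_{\psi,\phi}=\int_0^\infty m_{\psi-\gamma\phi}\frac{d\gamma}\gamma,\qquad
\nu_{\psi,\phi}=\int_0^\infty m_{\psi-\gamma\phi}\frac{d\gamma}{\gamma(1+\gamma)}.
\end{equation*}
They record the loss of $D$ and of $\chi$:
\begin{equation}\label{eq:loss}
\begin{split}
D(\psi\Vert\phi)&=D(\psi_t\Vert\phi_t)+\mu_{\psi,\phi}([0,t]),\\
\chi(\psi,\phi)&=\chi(\psi_t,\phi_t)+\nu_{\psi,\phi}([0,t]).
\end{split}
\end{equation}

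\begin{lemma}\label{lem:TV}
The map $(\psi,\phi)\mapsto\nu_{\psi,\phi}$ is continuous for the norm topology on $M_\ast^+\times M_\ast^+$ and the total variation norm on measures.
\end{lemma}
\begin{proof}
Let $\eta\in M_\ast^+$. Apply Lemma~\ref{lem:grouping} to $\psi_t,\phi_t,\eta_t$ for every $t\geq0$. By \eqref{eq:loss} and the linearity of $P_{t\ast}$,
\begin{equation*}
\nu_{\psi+\eta,\phi}-\nu_{\psi,\phi}=\nu_{\psi+\phi,\eta}-\nu_{\psi,\eta}.
\end{equation*}
Both measures on the right are positive, so their norms are their total masses, which are controlled by \eqref{eq:chi_bound}. Hence
\begin{equation*}
\norm{\nu_{\psi+\eta,\phi}-\nu_{\psi,\phi}}\leq2\theta(\psi(1)+\phi(1),\norm\eta).
\end{equation*}
If $\psi'\in M_\ast^+$, then $\psi+(\psi'-\psi)_+=\psi'+(\psi'-\psi)_-$. Two applications of the last bound give
\begin{equation*}
\norm{\nu_{\psi',\phi}-\nu_{\psi,\phi}}\leq4\theta(\psi(1)+\psi'(1)+\phi(1),\norm{\psi'-\psi}).
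\end{equation*}
Since $\nu_{\psi,\phi}=\nu_{\phi,\psi}$, the same estimate holds in the second variable.
\end{proof}

\begin{theorem}[De Bruijn identity for arbitrary states]\label{thm:deBruijn}
Let $(P_t)$ be a Markov semigroup on a von Neumann algebra $M$. For all states $\psi,\phi$ on $M$ and all $t\geq0$,
\begin{equation}\label{eq:deBruijn}
D(\psi\Vert\phi)=D(\psi_t\Vert\phi_t)+\int_0^t\I(\psi_s\Vert\phi_s)\,ds.
\end{equation}
If $D(\psi\Vert\phi)<\infty$, then the following hold.
\begin{itemize}
\item[(a)] The function $t\mapsto D(\psi_t\Vert\phi_t)$ is absolutely continuous on $[0,\infty)$.
\item[(b)] If $\psi,\phi\in\dom(\L_\ast)$, then $\I(\psi_t\Vert\phi_t)=\J(\psi_t\Vert\phi_t)$ for almost every $t$.
\item[(c)] If $\psi^n,\phi^n$ are states with $\psi^n\to\psi$, $\phi^n\to\phi$ in norm and $D(\psi^n\Vert\phi^n)\to D(\psi\Vert\phi)$, then
\begin{equation*}
\int_0^\infty\abs{\I(\psi^n_t\Vert\phi^n_t)-\I(\psi_t\Vert\phi_t)}\,dt\to0.
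\end{equation*}
\end{itemize}
\end{theorem}
\begin{proof}
Let $Z\subset[0,\infty)$ be a Borel set of Lebesgue measure zero. For hermitian $\omega\in\dom(\L_\ast)$, the function $t\mapsto N(\omega_t)$ is Lipschitz, so $m_\omega(Z)=0$. Thus $\nu_{R_n\psi,R_n\phi}(Z)=0$ for all $n$, and Lemma~\ref{lem:TV} gives $\nu_{\psi,\phi}(Z)=0$. The weight in the definition of $\nu_{\psi,\phi}$ is strictly positive. Hence $m_{\psi-\gamma\phi}(Z)=0$ for almost every $\gamma$, and so $\mu_{\psi,\phi}(Z)=0$.

Assume that $D(\psi\Vert\phi)<\infty$. Then $\mu_{\psi,\phi}$ is finite, and (a) follows from \eqref{eq:loss}. By the semigroup property, the derivative of $t\mapsto D(\psi_t\Vert\phi_t)$ equals $-\I(\psi_t\Vert\phi_t)$ wherever it exists. Thus $t\mapsto\I(\psi_t\Vert\phi_t)$ is the density of $\mu_{\psi,\phi}$. This proves \eqref{eq:deBruijn}, and (b) follows by comparison with Proposition~\ref{prop:domain}(a).

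For (c) we have to show that $\mu_{\psi^n,\phi^n}\to\mu_{\psi,\phi}$ in total variation. For $K>0$, a change of variables gives
\begin{equation*}
\nu_{\psi,K\phi}=\int_0^\infty m_{\psi-\gamma\phi}\Bigl(\frac1\gamma-\frac1{K+\gamma}\Bigr)d\gamma,
\end{equation*}
and likewise for $\chi(\psi,K\phi)$. Therefore
\begin{equation*}
\norm{\mu_{\psi,\phi}-\nu_{\psi,K\phi}}\leq\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}{K+\gamma}=D(\psi\Vert\phi)-\chi(\psi,K\phi).
\end{equation*}
The same holds for $(\psi^n,\phi^n)$ when $n$ is large. From Lemma~\ref{lem:TV}, the continuity of $\chi$ and the convergence of the entropies we get
\begin{equation*}
\limsup_{n\to\infty}\norm{\mu_{\psi^n,\phi^n}-\mu_{\psi,\phi}}\leq2\int_0^\infty N(\psi-\gamma\phi)\frac{d\gamma}{K+\gamma}.
\end{equation*}
The right side tends to $0$ as $K\to\infty$ by dominated convergence.

It remains to prove \eqref{eq:deBruijn} when $D(\psi\Vert\phi)=\infty$ and $t>0$. If $D(\psi_r\Vert\phi_r)=\infty$ for some $r>0$, the integrand is infinite on $[0,r]$. Otherwise we apply the finite case on $[r,t]$ and let $r\searrow0$, noting that $D(\psi_r\Vert\phi_r)\to\infty$ by lower semicontinuity.
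\end{proof}

\begin{remark}
By Lemma~\ref{lem:approx} and \eqref{eq:resolvent}, every pair of finite relative entropy has an approximation as in (c) with $\psi^n,\phi^n\in\dom(\L_\ast)$ and $\psi^n\in B(\phi^n)$. If $\phi$ is invariant, one can take $\phi^n=\phi$. In that case the entropy production along the trajectory of $\psi$ is the $L^1$ limit of the functions $t\mapsto(\L_\ast\psi^n_t)(\log\psi^n_t-\log\phi)$.

The proof of (a) also works if $1/\gamma$ is replaced by any non-negative measurable weight. Hence the $f$-divergences of \cite{HT24,CFLS26}, which have weight $f''(\gamma)$, are absolutely continuous along $(P_t)$ whenever they are finite initially.
\end{remark}

\begin{example}\label{ex:sharp}
Let $M=L^\infty(\mathbb T\times[0,1])$ with $\mathbb T=\mathbb R/\mathbb Z\cong[0,1)$, and identify states with their densities. Consider the process in which $x\in\mathbb T$ moves at unit speed and $y\in[0,1]$ is resampled uniformly whenever $x$ passes through $0$. For $t\leq1$ its semigroup is given by
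\begin{equation*}
f_t(x,y)=\begin{cases}f(x-t,y)&\text{if }x\geq t,\\ \int_0^1f(x-t+1,y')\,dy'&\text{if }x<t.\end{cases}
\end{equation*}
The state $\phi=1$ is invariant. If $\int f(x,y)\,dy=1$ for all $x$ and $g(x)=\int f\log f\,dy$, then
\begin{equation*}
D(f_t\Vert\phi)=\int_0^{1-t}g(x)\,dx,\qquad0\leq t\leq1.
\end{equation*}
This example shows that Theorem~\ref{thm:deBruijn} is sharp in three respects.

First, every integrable $g\geq0$ occurs, namely for $f(x,y)=e^{g(x)}1_{[0,e^{-g(x)}]}(y)$. So every non-increasing absolutely continuous function on $[0,1]$ that vanishes at $1$ is an entropy curve.

Second, one cannot replace $\I$ by its lower semicontinuous envelope. A smooth strictly positive density that does not depend on $y$ near $x=0$ is merely rotated for small times. Such states lie in $B(\phi)\cap\dom(\L_\ast)$, have zero entropy production and are dense. Hence the envelope vanishes identically.

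Third, the exceptional times in (b) do occur. For $n\geq1$ let $c_n$ be the tent function of height $2^{-n}$ over $[1-2^{-n},1-2^{-n-1}]$, let $u_n$ be the uniform density on $[0,\exp(-2^n)]$, and put
\begin{equation*}
f(x,y)=1+\sum_{n\geq1}c_n(x)(u_n(y)-1).
\end{equation*}
The series converges in graph norm, so $f\in\dom(\L_\ast)$. The density $f_t$ differs from a rotation of $f$ by $o(t)$ in $L^1$, which gives $\J(f\Vert\phi)=0$ by \eqref{eq:kappa}. On the other hand, $g-2^nc_n\to0$ uniformly on the $n$-th interval as $n\to\infty$, so $\I(f\Vert\phi)\geq1/4$.
\end{example}

To discuss decay, we have to assign a reference state to each initial state.

\begin{definition}[Reference projection]
Let $X\subset M_\ast^h$ be a closed subspace that is invariant under $(P_{t\ast})$. A linear contraction $Q\colon X\to X$ is a \emph{reference projection} if
\begin{itemize}
\item $Q^2=Q$, $Q$ commutes with $(P_{t\ast})$, and $(Q\omega)(1)=\omega(1)$ for all $\omega\in X$,
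\item $X$ contains every state $\psi$ such that $s(\psi)\leq s(\phi)$ for some state $\phi\in QX$.
\end{itemize}
\end{definition}

Such a map sends states to states, commutes with $R_n$, preserves $X\cap\dom(\L_\ast)$ and satisfies the data processing inequality.

\begin{example}\label{ex:ergodic}
Every Markov semigroup has a canonical reference projection, the \emph{ergodic projection}
\begin{equation*}
E_\ast\omega=\lim_{t\to\infty}\frac1t\int_0^t\omega_s\,ds,
\end{equation*}
defined on the closed subspace $X$ of all $\omega\in M_\ast^h$ for which the limit exists in norm. Its range consists of the invariant hermitian functionals, and the first condition is clear. If $\phi$ is an invariant state, the order interval $[0,\phi]$ is convex, weakly compact and invariant. It is therefore contained in $X$ by the mean ergodic theorem \cite[Section V.4]{EN00}. The second condition now follows from Lemma~\ref{lem:approx}. In particular, a state outside $X$ has infinite relative entropy with respect to every invariant state, so nothing is lost by working in $X$.

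The predual of any normal unital positive projection on $M$ that commutes with $(P_t)$ is a reference projection as well, with $X=M_\ast^h$. An example is the conditional expectation onto the decoherence-free algebra used in \cite{Bar17}. Here $Q\psi$ need not be invariant, and $(P_t)$ need not have any invariant state.
\end{example}

For conditional expectations, the following chain rule is due to Petz (see \cite{OP93}). In our setting it can be derived from data processing.

\begin{lemma}\label{lem:chain}
Let $Q$ be a reference projection. If $\phi\in QX$ and $\psi\in B(\phi)$ are states, then $Q\psi\in B(\phi)$ and
\begin{equation*}
D(\psi\Vert\phi)=D(\psi\Vert Q\psi)+D(Q\psi\Vert\phi).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\omega=Q\psi$. Since $Q$ is positive and fixes $\phi$, we have $\omega\in B(\phi)$. Let $h=\log\omega-\log\phi$. For real $r$ near $0$, the functional $\eta=\omega+r(\psi-\omega)$ is a state, and $(1-c\abs r)\omega\leq\eta\leq(1+c\abs r)\omega$ for a constant $c$. Thus $N(\eta-\gamma\omega)$ is at most $2\abs r$ and vanishes for $\abs{\gamma-1}>c\abs r$. By \eqref{eq:Frenkel}, $D(\eta\Vert\omega)=O(r^2)$. As $Q\eta=\omega$, data processing and \eqref{eq:Araki} give
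\begin{equation*}
\omega(h)=D(\omega\Vert\phi)\leq D(\eta\Vert\phi)=\omega(h)+r(\psi-\omega)(h)+O(r^2).
\end{equation*}
Since $r$ can have either sign, $\psi(h)=\omega(h)=D(\omega\Vert\phi)$. Insert this into $D(\psi\Vert\phi)=D(\psi\Vert\omega)+\psi(h)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(P_t)$ be a Markov semigroup on a von Neumann algebra $M$, and let $Q\colon X\to X$ be its ergodic projection or any other reference projection. For $\beta>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $\beta D(\psi\Vert Q\psi)\leq\J(\psi\Vert Q\psi)$ for all states $\psi\in X\cap\dom(\L_\ast)$ with $\psi\in B(Q\psi)$,
\item[(ii)] $\beta D(\psi\Vert Q\psi)\leq\I(\psi\Vert Q\psi)$ for all states $\psi\in X$,
\item[(iii)] $D(\psi_t\Vert Q\psi_t)\leq e^{-\beta t}D(\psi\Vert Q\psi)$ for all states $\psi\in X$ and all $t\geq0$.
\end{itemize}
If $\phi\in QX$ is an invariant state, the equivalence remains true when (i) is restricted to $\psi\in B(\phi)$ and (ii), (iii) are restricted to states with $s(\psi)\leq s(\phi)$.
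\end{theorem}
\begin{proof}
The implication (iii)$\implies$(ii) follows from the definition of $\I$, and (ii)$\implies$(i) from Proposition~\ref{prop:domain}(b).

Assume (i). Let $\mathcal T$ be the set of states $\psi\in X$ with $\psi\in B(Q\psi)$ or, in the restricted version, the set of states in $B(\phi)$. In both cases $\mathcal T$ is invariant under $P_{t\ast}$, $R_n$ and $Q$, and $\psi\in B(Q\psi)$ for all $\psi\in\mathcal T$. Moreover, if $\omega\in Q\mathcal T$, then every state in $B(\omega)$ belongs to $\mathcal T$.

Let $\psi\in\mathcal T\cap\dom(\L_\ast)$ and $f(t)=D(\psi_t\Vert Q\psi_t)$. By Proposition~\ref{prop:domain}(a) and (i), the function $f$ is absolutely continuous with $f'\leq-\beta f$ almost everywhere. Thus the inequality in (iii) holds for $\psi$. Applying it to $R_n\psi$ and using \eqref{eq:resolvent}, we obtain it for all $\psi\in\mathcal T$.

Now let $\psi$ be any state as in (iii). We may assume that $D(\psi\Vert Q\psi)<\infty$, so that $s(\psi)\leq s(Q\psi)$. There are states $\omega^n\in Q\mathcal T$ with $\omega^n\to Q\psi$. Indeed, in the unrestricted version we take $\omega^n=Q\psi$. In the restricted version we approximate $\psi$ by states in $B(\phi)$, using Lemma~\ref{lem:approx}, and apply $Q$.

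Lemma~\ref{lem:approx} now provides states $\psi^n\in B(\omega^n)$ with $\psi^n\to\psi$ and $D(\psi^n\Vert\omega^n)\to D(\psi\Vert Q\psi)$. They belong to $\mathcal T$, and $D(\psi^n\Vert Q\psi^n)\leq D(\psi^n\Vert\omega^n)$ by Lemma~\ref{lem:chain}. By lower semicontinuity,
\begin{align*}
D(\psi_t\Vert Q\psi_t)&\leq\liminf_{n\to\infty}D(\psi^n_t\Vert Q\psi^n_t)\\
&\leq e^{-\beta t}\lim_{n\to\infty}D(\psi^n\Vert\omega^n)=e^{-\beta t}D(\psi\Vert Q\psi).\qedhere
\end{align*}
\end{proof}

\begin{remark}
For $Q=E_\ast$ we have $Q\psi_t=E_\ast\psi$, and by Proposition~\ref{prop:domain}(d) the inequality in (i) reads
\begin{equation*}
\beta D(\psi\Vert E_\ast\psi)\leq(\L_\ast\psi)(\log\psi-\log E_\ast\psi).
\end{equation*}
If there is a faithful invariant state $\phi$, then $X=M_\ast^h$ and the two versions of (iii) coincide. The class of test states in \cite[Theorem 2.7]{Wir25} lies between those in the two versions of (i). That theorem is therefore the special case in which, in addition, the maps $P_t$ are completely positive.
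\end{remark}

\begin{remark}
If $\psi\in X\cap\dom(\L_\ast)$ and $D(\psi\Vert Q\psi)<\infty$, then (ii) and Theorem~\ref{thm:deBruijn}(b) give $\beta D(\psi_t\Vert Q\psi_t)\leq\J(\psi_t\Vert Q\psi_t)$ for almost every $t$. We do not know whether this inequality also holds at the exceptional times at which $\J<\I$.
\end{remark}

\section{Modified logarithmic Sobolev inequality on a core}

In this section we give a criterion for entropy decay that makes no reference to $\dom(\L_\ast)$. It is the analog of the classical inequality $\beta\operatorname{Ent}_\mu(e^h)\leq\int e^h\L h\,d\mu$; see \cite{BT06} for the discrete case.

Let $\L=(\L_\ast)^\ast$, so that $t^{-1}(h-P_th)\to\L h$ in the weak$^\ast$ topology for $h\in\dom(\L)$. We call a real vector space $\mathcal C$ of self-adjoint elements of $\dom(\L)$ a \emph{core} if the weak$^\ast$ closure of $\{(h,\L h)\mid h\in\mathcal C\}$ contains $(h,\L h)$ for every self-adjoint $h\in\dom(\L)$.

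Fix an invariant state $\phi$, which need not be faithful. For self-adjoint $h\in M$ there are a unique state $\phi[h]$ and a number $c(h)$ such that
\begin{equation}\label{eq:Gibbs}
D(\rho\Vert\phi)=D(\rho\Vert\phi[h])+\rho(h)-c(h)
\end{equation}
for all states $\rho$. This is Araki's perturbed state, formed in $s(\phi)Ms(\phi)$ from the compression of $h$; see \cite{Ara73,Ara77} and \cite[Chapter 12]{OP93}. It has the same support as $\phi$. If $\phi$ is given by an invertible density matrix $\sigma$, the density of $\phi[h]$ is proportional to $\exp(\log\sigma+h)$. From \eqref{eq:Gibbs} we get $D(\phi[h]\Vert\phi)<\infty$ and
\begin{equation}\label{eq:monotone}
D(\phi[g]\Vert\phi[h])+D(\phi[h]\Vert\phi[g])=(\phi[g]-\phi[h])(g-h).
\end{equation}

An approximation from a core comes with no norm bounds, so it is not clear at first that it is compatible with the nonlinear map $h\mapsto\phi[h]$. Weak compactness of the sublevel sets of the entropy makes up for the missing bounds.

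\begin{lemma}\label{lem:core}
Let $\mathcal C$ be a core and let $h\in\dom(\L)$ be self-adjoint. There is a sequence $(h_n)$ in $\mathcal C$ such that $\phi[h_n]\to\phi[h]$ in norm and $\phi[h_n](\L h_n)\to\phi[h](\L h)$.
\end{lemma}
\begin{proof}
Let $W$ be the set of states $\rho$ with $D(\rho\Vert\phi)\leq1$. It is convex and norm closed, hence weakly closed. For $\rho\in W$, the function $u\mapsto N(\rho-u\phi)=H(\rho-u\phi)$ is non-increasing on $[1,\infty)$. So \eqref{eq:Frenkel} gives $H(\rho-\gamma\phi)\log\gamma\leq1$, that is,
\begin{equation*}
\rho(x)\leq\gamma\phi(x)+\frac1{\log\gamma},\qquad0\leq x\leq1,\ \gamma>1.
\end{equation*}
This bound passes to the $\sigma(M^\ast,M)$-closure of $W$. Applied to nets decreasing to $0$, it shows that every element of that closure is normal. Thus $W$ is weakly compact in $M_\ast$, and so is the convex hull of $W\cup(-W)$.

Let $q(x)=\sup_{\rho\in W}\abs{\rho(x)}$. By the above, the seminorm $(x,y)\mapsto q(x)+q(y)$ on pairs of self-adjoint elements is continuous for the Mackey topology of the pairing with $M_\ast^h\oplus M_\ast^h$. By the Mackey--Arens theorem, a subspace has the same closure in the Mackey topology as in the weak$^\ast$ topology. Hence there are $h_n\in\mathcal C$ with
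\begin{equation*}
\epsilon_n:=q(h_n-h)+q(\L h_n-\L h)\to0.
\end{equation*}
If $\rho$ is a state with $d=D(\rho\Vert\phi)<\infty$, then $(\rho+d\phi)/(1+d)\in W$ by convexity. Since $\phi\in W$, this gives
\begin{equation}\label{eq:q}
\abs{\rho(x)}\leq(1+2D(\rho\Vert\phi))\,q(x).
\end{equation}
Let $d_n=D(\phi[h_n]\Vert\phi)$. From $\phi[0]=\phi$, \eqref{eq:monotone} and \eqref{eq:q} we get
\begin{equation*}
d_n\leq(\phi[h_n]-\phi)(h_n)\leq2\norm h+(2+2d_n)\epsilon_n,
\end{equation*}
so $(d_n)$ is bounded. Using \eqref{eq:monotone} and \eqref{eq:q} again,
\begin{equation*}
D(\phi[h_n]\Vert\phi[h])\leq(\phi[h_n]-\phi[h])(h_n-h)=O(\epsilon_n).
\end{equation*}
By Pinsker's inequality, $\phi[h_n]\to\phi[h]$ in norm. Finally, \eqref{eq:q} shows that $\phi[h_n](\L h_n)=\phi[h_n](\L h)+O(\epsilon_n)$, which converges to $\phi[h](\L h)$.
\end{proof}

\begin{theorem}\label{thm:core}
Let $(P_t)$ be a Markov semigroup with an invariant state $\phi$ and ergodic projection $E_\ast$, and let $\mathcal C$ be any core. For $\beta>0$ the following are equivalent:
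\begin{itemize}
\item[(i)] $\beta D(\phi[h]\Vert E_\ast\phi[h])\leq\phi[h](\L h)$ for all $h\in\mathcal C$,
\item[(ii)] $D(\psi_t\Vert E_\ast\psi)\leq e^{-\beta t}D(\psi\Vert E_\ast\psi)$ for all states $\psi$ with $s(\psi)\leq s(\phi)$ and all $t\geq0$.
\end{itemize}
In particular, if $\phi$ is faithful, then (i) is equivalent to exponential decay for all states.
\end{theorem}
\begin{proof}
Assume (ii). For a state $\rho\in B(\phi)$, Lemma~\ref{lem:chain} applied to $\rho$ and to $\rho_t$ turns the decay estimate into
\begin{equation*}
D(\rho_t\Vert\phi)+(1-e^{-\beta t})D(\rho\Vert E_\ast\rho)\leq D(\rho\Vert\phi).
\end{equation*}
By Lemma~\ref{lem:approx} and lower semicontinuity of the left side, this inequality extends to $\rho=\phi[h]$. For this state, \eqref{eq:Gibbs} gives $D(\rho\Vert\phi)=\rho(h)-c(h)$ and $D(\rho_t\Vert\phi)\geq\rho(P_th)-c(h)$. Hence
\begin{equation*}
(1-e^{-\beta t})D(\rho\Vert E_\ast\rho)\leq\rho(h-P_th).
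\end{equation*}
Dividing by $t$ and letting $t\searrow0$ proves (i).

Conversely, assume (i). By Lemma~\ref{lem:core} and lower semicontinuity, (i) holds for all self-adjoint $h\in\dom(\L)$. To pass to the predual, we use a resolvent argument familiar from the theory of monotone operators \cite{Bre73}.

Let $\psi\in B(\phi)\cap\dom(\L_\ast)$ be a state and $g=\log\psi-\log\phi$. Then $\psi=\phi[g]$ by \eqref{eq:Araki}. Let $g_n=n(n+\L)^{-1}g$ and $\psi^n=\phi[g_n]$. We have $\norm{g_n}\leq\norm g$, $g_n\to g$ in the weak$^\ast$ topology, and $\L g_n=n(g-g_n)$. By \eqref{eq:monotone},
\begin{equation*}
nD(\psi^n\Vert\psi)\leq n(\psi-\psi^n)(g-g_n)=(\L_\ast\psi)(g_n)-\psi^n(\L g_n).
\end{equation*}
Together with (i) for $h=g_n$, this yields
\begin{equation*}
nD(\psi^n\Vert\psi)+\beta D(\psi^n\Vert E_\ast\psi^n)\leq(\L_\ast\psi)(g_n).
\end{equation*}
Both terms on the left are non-negative, and the right side converges to $(\L_\ast\psi)(g)$. Hence $\psi^n\to\psi$ by Pinsker's inequality, and lower semicontinuity gives
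\begin{equation*}
\beta D(\psi\Vert E_\ast\psi)\leq(\L_\ast\psi)(g)=\I(\psi\Vert\phi),
\end{equation*}
where the equality is Proposition~\ref{prop:domain}(d). By Lemma~\ref{lem:chain}, the difference $D(\psi_t\Vert\phi)-D(\psi_t\Vert E_\ast\psi)$ does not depend on $t$. Thus $\I(\psi\Vert\phi)=\I(\psi\Vert E_\ast\psi)=\J(\psi\Vert E_\ast\psi)$. Now (ii) follows from the restricted version of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Suppose, for example, that the generator of a quantum spin system is the weak$^\ast$ closure of its restriction to local observables, and that $\phi$ is a faithful invariant state. Then the inequality for local perturbations of $\phi$ already gives decay, with the same constant, for every normal state.
\end{remark}

\appendix
\section{Approximation by comparable states}

For a fixed reference state, approximations of the following kind were constructed in \cite{FHSW22} and used in \cite{Wir25}. We need to let the reference state vary, so we give a proof. The truncation is a variant of the smoothing argument of Datta and Renner \cite{DR09}.

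\begin{lemma}\label{lem:approx}
Let $\psi$, $\omega$ and $\omega^n$ be states with $s(\psi)\leq s(\omega)$ and $\omega^n\to\omega$ in norm. There are states $\psi^n\in B(\omega^n)$ such that $\psi^n\to\psi$ in norm and $D(\psi^n\Vert\omega^n)\to D(\psi\Vert\omega)$.
\end{lemma}
\begin{proof}
If $x_\gamma\in F(\psi-\gamma\omega)$, then $\omega(x_\gamma)\leq1/\gamma$. Every weak$^\ast$ cluster point $x$ of $(x_\gamma)$ as $\gamma\to\infty$ therefore satisfies $\omega(x)=0$, and so $\psi(x)=0$. Hence $H(\psi-\gamma\omega)\leq\psi(x_\gamma)\to0$. Choose $\gamma_n\geq1$ with $\gamma_n\to\infty$ and $\gamma_n\norm{\omega^n-\omega}\to0$, and let $\eta^n=(\psi-\gamma_n\omega^n)_+$. Then $\norm{\eta^n}\to0$ and $\psi\leq\gamma_n\omega^n+\eta^n$.

Fix $n$, and let $\xi,\xi_1,\xi_2$ be vectors that represent $\psi$, $\gamma_n\omega^n$, $\eta^n$ in the standard form of $M$. The map $x\xi_1\oplus x\xi_2\mapsto x\xi$, $x\in M$, is a well-defined contraction. Extend it by continuity, and by zero on the orthogonal complement of its domain. The extension intertwines the actions of $M$, so $\xi=a\xi_1+b\xi_2$ for contractions $a,b\in M'$. Let $\rho^n$ be the vector functional of $a\xi_1=\xi-b\xi_2$. Then
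\begin{equation*}
\rho^n\leq\gamma_n\omega^n,\qquad\rho^n\leq2\psi+2\eta^n,\qquad\norm{\rho^n-\psi}\leq2\norm{\eta^n}^{1/2}+\norm{\eta^n}\to0.
\end{equation*}
Discarding finitely many $n$, we may assume $\rho^n\neq0$. The states
\begin{equation*}
\psi^n=\Bigl(1-\frac1n\Bigr)\frac{\rho^n}{\rho^n(1)}+\frac1n\omega^n
\end{equation*}
lie in $B(\omega^n)$ and converge to $\psi$. By lower semicontinuity, it remains to show that $\limsup_nD(\psi^n\Vert\omega^n)\leq D(\psi\Vert\omega)$ when the right side is finite.

By convexity and \eqref{eq:Frenkel},
\begin{equation*}
D(\psi^n\Vert\omega^n)\leq\frac1{\rho^n(1)}\int_0^\infty N(\rho^n-u\omega^n)\frac{du}u.
\end{equation*}
The function $N(\rho^n-u\omega^n)$ converges pointwise to $N(\psi-u\omega)$. It is at most $u$, and it vanishes for $u\geq\gamma_n$. For $1\leq u\leq\gamma_n$ we have $\norm{\eta^n}\leq H(\psi-\frac u2\omega^n)$, and therefore
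\begin{equation*}
N(\rho^n-u\omega^n)\leq2H(\psi-\tfrac u2\omega^n)+2\norm{\eta^n}\leq4H(\psi-\tfrac u2\omega)+2u\norm{\omega^n-\omega}.
\end{equation*}
The first term on the right is integrable against $du/u$ on $[1,\infty)$ because $D(\psi\Vert\omega)<\infty$. The integral of the second over $[1,\gamma_n]$ is at most $2\gamma_n\norm{\omega^n-\omega}$, which tends to $0$. The claim follows by dominated convergence.
\end{proof}

\begin{thebibliography}{FHSW22}

\bibitem[AF04]{AF04} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A}, 37:L55--L57, 2004.

\bibitem[Ara73]{Ara73} H.~Araki. Relative Hamiltonian for faithful normal states of a von Neumann algebra. \emph{Publ. Res. Inst. Math. Sci.}, 9:165--209, 1973.

\bibitem[Ara77]{Ara77} H.~Araki. Relative entropy for states of von Neumann algebras II. \emph{Publ. Res. Inst. Math. Sci.}, 13:173--192, 1977.

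\bibitem[Bar17]{Bar17} I.~Bardet. Estimating the decoherence time using non-commutative functional inequalities. arXiv:1710.01039, 2017.

\bibitem[Bre73]{Bre73} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem[BT06]{BT06} S.~G. Bobkov and P.~Tetali. Modified logarithmic Sobolev inequalities in discrete settings. \emph{J. Theoret. Probab.}, 19:289--336, 2006.

\bibitem[CFLS26]{CFLS26} R.~Correa da Silva, M.~B. Fr\"ob, G.~Lechner, and L.~Sangaletti. Integral representations of $f$-divergences for general von Neumann algebras. arXiv:2607.05195, 2026.

\bibitem[Don87]{Don87} M.~J. Donald. Further results on the relative entropy. \emph{Math. Proc. Cambridge Philos. Soc.}, 101:363--373, 1987.

\bibitem[DR09]{DR09} N.~Datta and R.~Renner. Smooth entropies and the quantum information spectrum. \emph{IEEE Trans. Inform. Theory}, 55:2807--2815, 2009.

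\bibitem[EN00]{EN00} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem[FHSW22]{FHSW22} T.~Faulkner, S.~Hollands, B.~Swingle, and Y.~Wang. Approximate recovery and relative entropy I: General von Neumann subalgebras. \emph{Comm. Math. Phys.}, 389:349--397, 2022.

\bibitem[Fre23]{Fre23} P.~E. Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum}, 7:1102, 2023.

\bibitem[GG26]{GG26} L.~Gao and J.~Guo. Relative entropy decay via BKM coercivity for quantum Markov semigroups. arXiv:2609.15902, 2026.

\bibitem[Hia18]{Hia18} F.~Hiai. Quantum $f$-divergences in von Neumann algebras. I. Standard $f$-divergences. \emph{J. Math. Phys.}, 59:102202, 2018.

\bibitem[HT24]{HT24} C.~Hirche and M.~Tomamichel. Quantum R\'enyi and $f$-divergences from integral representations. \emph{Comm. Math. Phys.}, 405:208, 2024.

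\bibitem[KSLC26]{KSLC26} G.~Ko{\ss}mann, R.~Schwonnek, P.-C. Liu, and H.-C. Cheng. Device-independent quantum key distribution in the commuting operator framework. arXiv:2607.03579, 2026.

\bibitem[KT13]{KT13} M.~J. Kastoryano and K.~Temme. Quantum logarithmic Sobolev inequalities and rapid mixing. \emph{J. Math. Phys.}, 54:052202, 2013.

\bibitem[LHC25]{LHC25} P.-C. Liu, C.~Hirche, and H.-C. Cheng. Layer cake representations for quantum divergences. arXiv:2507.07065, 2025.

\bibitem[OP93]{OP93} M.~Ohya and D.~Petz. \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem[SH16]{SH16} M.~E. Shirokov and A.~S. Holevo. Lower semicontinuity of the entropic disturbance and its applications in quantum information theory. arXiv:1608.02203, 2016.

\bibitem[Shi23]{Shi23} M.~E. Shirokov. Lower semicontinuity of the relative entropy disturbance and its corollaries. arXiv:2302.04809, 2023.

\bibitem[Spo78]{Spo78} H.~Spohn. Entropy production for quantum dynamical semigroups. \emph{J. Math. Phys.}, 19:1227--1230, 1978.

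\bibitem[Wir25]{Wir25} M.~Wirth. Exponential relative entropy decay along quantum Markov semigroups. arXiv:2505.07549, 2025.

\end{thebibliography}

\end{document}
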